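\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Recognizing simple highest weight modules]
{Recognizing simple highest weight modules:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mazorchuk and Zhao states that a simple module over a
semi-simple, affine, Virasoro or Heisenberg-Virasoro Lie algebra is a
highest weight module as soon as positive root elements act on it locally
nilpotently. We show that this is false for affine algebras at the critical
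level and for an explicit set of central characters of the
Heisenberg-Virasoro algebra. In all remaining cases we give a short proof
which uses no determinant formulae and no structure theory of Verma modules.
\end{abstract}
\maketitle

\noindent
{\em 2020 Math. Subj. Class.:} 17B10, 17B20, 17B65, 17B67, 17B68

\section{Introduction}\label{s0}

A highest weight vector has two properties: it is killed by the positive
part of the Lie algebra and it is an eigenvector for the Cartan subalgebra.
In \cite[Theorem~1]{MZ1}, Mazorchuk and Zhao state that, for four classical
families of Lie algebras, a simple module contains such a vector provided
that all positive root elements act locally nilpotently. The purpose of this
note is to give a simpler proof of that theorem. It cannot be proved exactly
as stated, since for some central characters it is false. We determine these
characters and prove the theorem for all the others.

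We work over $\C$. Affine Kac-Moody algebras, twisted or not, are understood
as in \cite{Ka}. In particular, they contain the derivation $d$, which is
needed to have a triangular decomposition in the sense of \cite{MP}. We write
$K$ for the canonical central element and $h^\vee$ for the dual Coxeter
number. The Heisenberg-Virasoro algebra of \cite{ADKP} has a basis consisting
of $e_i,z_i$, $i\in\Z$, and central elements $c_1,c_2,c_3$, with
\begin{align*}
[e_i,e_j]&=(j-i)e_{i+j}+\delta_{i,-j}\tfrac{j^3-j}{12}c_1,\\
[e_i,z_j]&=jz_{i+j}-\mathbf{i}j^2\delta_{i,-j}c_2,\\
[z_i,z_j]&=j\delta_{i,-j}c_3,
\end{align*}
where $\mathbf{i}^2=-1$. The $e_i$ and $c_1$ span the Virasoro algebra.

The center $\z$ of any of our algebras acts on a simple module via some
$\chi\in\z^*$, the {\em central character}. We call $\chi\in\z^*$
{\em critical} in the following two situations, and in no other:
\begin{itemize}
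\item the algebra is affine and $\chi(K)=-h^\vee$;
\item the algebra is Heisenberg-Virasoro, $\chi(c_3)=0$, and
\begin{displaymath}
\gamma_k:=\chi([e_k,z_{-k}])=-k\,\chi(z_0+\mathbf{i}kc_2)
\end{displaymath}
vanishes for some $k\in\Z\setminus\{0\}$.
\end{itemize}

\begin{theorem}\label{main}
Let $\g=\n_-\oplus\h\oplus\n_+$ be the standard triangular decomposition of
\begin{enumerate}[$($a$)$]
\item a finite dimensional semi-simple Lie algebra, or
\item an affine Kac-Moody algebra, or
\item the Virasoro algebra, or
\item the Heisenberg-Virasoro algebra.
\end{enumerate}
Let $\mathcal{N}$ be the class of all nonzero $\g$-modules, weight or not,
on which each root element of $\n_+$ is locally nilpotent.
\begin{enumerate}[$($i$)$]
\item\label{main.1} Every $V\in\mathcal{N}$ has a nonzero vector killed by
$\n_+$.
\item\label{main.2} Every simple $V\in\mathcal{N}$ whose central character
is not critical is a highest weight module.
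\item\label{main.3} Every critical $\chi$ is the central character of a
simple $V\in\mathcal{N}$ which is not even a weight module.
\end{enumerate}
\end{theorem}

The statement in \cite{MZ1} consists of \eqref{main.1} and of \eqref{main.2}
with no restriction on the central character. The restriction is vacuous in
cases (a) and (c), and by \eqref{main.3} the set of excluded characters cannot
be made smaller in cases (b) and (d). In particular, the Virasoro case, on
which \cite{MZ2} and \cite{TYZ} rely, is unaffected.

Claim \eqref{main.1} is proved in Section~\ref{s1}. Here we only streamline
the argument of \cite{MZ1}; a version for locally finite actions can be found
in \cite[Theorem~4.1]{GZ}. The main simplification concerns \eqref{main.2}.
The proof in \cite{MZ1}, the only one known to us, goes through prime ideals
of $U(\h)$, relations with minimal support and a transcendental
specialization, and ends with the determinant formulae for the Shapovalov
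form. The proof in Section~\ref{s2} needs none of this. In cases (a) and (b)
it uses the Casimir operator, in the classical spirit of \cite{KK} and
\cite[Chapter~9]{Ka}. In cases (c) and (d) it uses a leading term computation,
of the kind made in \cite[Lemma~3]{Bi} and \cite{MZ2}, which we carry out in
full.

Claim \eqref{main.3} is proved in Section~\ref{s3}. We are not aware of an
earlier record of it, but its ingredients are known. Verma modules with
critical central character are reducible, see \cite{KK,Bi}, and the condition
$\gamma_k\neq0$ appears in the simplicity theorem of \cite{CG}. The closest
earlier examples are the simple degenerate Whittaker modules over $A_1^{(1)}$
at the critical level with free action of $d$, found in \cite{ALZ}.

\section{Proof of Theorem~\ref{main}\eqref{main.1}}\label{s1}

\subsection{Reduction to roots of large height}\label{s1.1}

Let $X_1,X_2,\dots$ be a basis of $\n_+$ consisting of root elements, listed
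in order of nondecreasing height. Let $V^{(m)}$ be the common kernel in $V$ of
all $X_j$ with $j>m$. As $[X_j,X_m]$ is a combination of the $X_l$ with $l>m$,
the locally nilpotent operator $X_m$ preserves $V^{(m)}$. Hence
$V^{(m)}\neq0$ implies $V^{(m-1)}\neq0$, and eventually $V^{(0)}\neq0$.

It is therefore enough to find a nonzero vector killed by all but finitely
many positive root spaces. In case (a) any nonzero vector will do. In the
other cases we take a suitable root element $x\in\n_+$ and a nonzero $v\in V$
with $xv=0$. Then, for every $y\in\g$,
\begin{equation}\label{eq1}
\big((\operatorname{ad}x)^jy\big)v=x^jyv=0\quad\text{for all }j\gg0.
\end{equation}

\subsection{Case of the Virasoro and Heisenberg-Virasoro algebras}\label{s1.2}

Take $x=e_1$. We have $(\operatorname{ad}e_1)^je_2=j!\,e_{j+2}$ and, in case
(d), also $(\operatorname{ad}e_1)^jz_1=j!\,z_{j+1}$. So $v$ is as required by
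\eqref{eq1}.

\subsection{Case of affine algebras}\label{s1.3}

By \cite[Theorems~7.4 and~8.3]{Ka},
\begin{displaymath}
\g=\bigoplus_{j\in\Z}(\mathfrak{s}_j\otimes t^j)\oplus\C K\oplus\C d,
\end{displaymath}
where $\mathfrak{s}$ is a finite dimensional simple Lie algebra with a diagram
automorphism $\tau$ of order $r\in\{1,2,3\}$, and $\mathfrak{s}_j$ is the
eigenspace of $\tau$ with eigenvalue $\exp(2\pi\mathbf{i}j/r)$. Let $h$ be the
element of the Cartan subalgebra of $\mathfrak{s}$ on which all simple roots
equal $1$. It is fixed by $\tau$, and we take the imaginary root element
$x=h\otimes t^r$.

Let $\mathfrak{m}$ be the sum of all root spaces of $\mathfrak{s}$. It is
stable under $\tau$, and $\operatorname{ad}h$ is bijective on each
$\mathfrak{m}_j=\mathfrak{m}\cap\mathfrak{s}_j$. Thus $\operatorname{ad}x$ maps
$\mathfrak{m}_j\otimes t^j$ onto $\mathfrak{m}_{j+r}\otimes t^{j+r}$ for
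$j\geq0$. Applying \eqref{eq1} to bases of $\mathfrak{m}_j\otimes t^j$,
$0\leq j<r$, we get $J>0$ such that $\mathfrak{m}_j\otimes t^j$ kills $v$ for
all $j\geq J$. Since $\mathfrak{s}=\mathfrak{m}+[\mathfrak{m},\mathfrak{m}]$,
for $j\geq2J+r$ we have
\begin{displaymath}
\mathfrak{s}_j\otimes t^j=\mathfrak{m}_j\otimes t^j+\sum_{i=J}^{J+r-1}
[\mathfrak{m}_i\otimes t^i,\mathfrak{m}_{j-i}\otimes t^{j-i}].
\end{displaymath}
The right hand side kills $v$, which completes the proof.

\section{Proof of Theorem~\ref{main}\eqref{main.2}}\label{s2}

\subsection{The setup}\label{s2.1}

A vector killed by $\n_+$ will be called {\em singular}. Let $V\in\mathcal{N}$
be simple. Its singular vectors form an $\h$-stable subspace $W$, which is
nonzero by Theorem~\ref{main}\eqref{main.1}. We have to find an
$\h$-eigenvector in $W$.

Recall Dixmier's version of Schur's lemma: every endomorphism $\varphi$ of
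$V$ is a scalar. Indeed, otherwise all $\varphi-a$, $a\in\C$, are invertible,
so $V$ is a vector space over the field of rational functions in $\varphi$.
This is impossible, as the dimension of that field over $\C$ is uncountable
and that of $V$ is not. In particular, $V$ has a central character.

For $\chi\in\z^*$, let $M=M(\chi)$ be the $\g$-module generated by a vector
$\one$ subject to the relations $\n_+\one=0$ and $z\one=\chi(z)\one$,
$z\in\z$. Fix a complement $\h'$ of $\z$ in $\h$ and put $A=U(\n_-\oplus\h')$.
By the PBW theorem, $M$ is a free $A$-module with basis $\one$. Let $Q_+$ be
the monoid generated by the positive roots. Then
\begin{displaymath}
M=\bigoplus_{\beta\in Q_+}M_\beta,\qquad
M_\beta=U(\n_-)_{-\beta}U(\h)\one,\qquad
\g_\alpha M_\beta\subset M_{\beta-\alpha},
\end{displaymath}
where $M_\beta=0$ for $\beta\notin Q_+$. So all nonzero subquotients of $M$
lie in $\mathcal{N}$, and each of their vectors is killed by all but finitely
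many positive root spaces. If $\chi$ is the central character of $V$, then
each nonzero $v\in W$ gives a surjection $M\to V$, $\one\mapsto v$.

If $s\in A$ and $s\one$ is singular, then $U(\g)s\one=As\one$. As the PBW
degree is additive on products, we get:
\begin{equation}\label{eq2}
\text{if $s\in A\setminus\C$ and $s\one$ is singular, then }
U(\g)s\one\neq M.
\end{equation}

\subsection{Case of semi-simple and affine algebras}\label{s2.2}

\begin{lemma}\label{lem2}
If $v\in W$ and $v\notin\n_-V$, then $v$ is an $\h$-eigenvector.
\end{lemma}

\begin{proof}
The ideal $\{f\in U(\h):fv\in\n_-V\}$ is proper, so it lies in a maximal
ideal $I$. Then $v\notin Iv+\n_-V$. The latter space contains the submodule
$U(\g)Iv=U(\n_-)Iv$, which is therefore proper and hence zero. Thus $Iv=0$.
\end{proof}

Let $(\cdot|\cdot)$ be the standard invariant form on $\h^*$, normalized in
the affine case as in \cite[\S6.2]{Ka}, and let $\rho\in\h^*$ equal $1$ on all
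simple coroots. For $\beta\in\h^*$ define $h_\beta\in\h$ by
$\lambda(h_\beta)=(\lambda|\beta)$. On the root lattice the form is positive
definite in case (a). In case (b) it is positive semi-definite with radical
$\Z\delta$, where $\delta$ is the minimal positive imaginary root, and we have
$h_\delta=K$ and $(\rho|\delta)=h^\vee$.

View $U(\h)$ as the algebra of polynomial functions on $\h^*$ and put
$q(\lambda)=(\lambda+2\rho|\lambda)$. By \cite[\S2.5 and Theorem~2.6]{Ka}, on
any module in which each vector is killed by all but finitely many positive
root spaces, the Casimir operator is an endomorphism which acts on singular
vectors as $q$. By Schur's lemma, there is $a\in\C$ such that
\begin{equation}\label{eq3}
(q-a)W=0.
\end{equation}

If $h\in\h$ has an eigenvector in $V$, then $h$ is diagonalizable on $V$,
because the sum of its eigenspaces is a submodule. Hence all such $h$ form a
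subspace $\mathfrak{t}\subset\h$, which is simultaneously diagonalizable on
$V$, and thus on $W$. Choose a $\mathfrak{t}$-eigenvector $v\in W$. By
Lemma~\ref{lem2}, it suffices to show that $v\notin\n_-V$.

Suppose that $v\in\n_-V=\sum_{\beta\neq0}V_\beta$, where
$V_\beta=U(\n_-)_{-\beta}U(\h)v$. Comparing $\mathfrak{t}$-weights, we get
$v\in\sum_{\beta\in S}V_\beta$ for a finite set $S\subset Q_+\setminus\{0\}$
all of whose elements vanish on $\mathfrak{t}$. Put
\begin{displaymath}
\ell_\beta=q(\lambda+\beta)-q(\lambda)=2h_\beta+(\beta+2\rho|\beta)\in U(\h).
\end{displaymath}
For $u\in U(\n_-)_{-\beta}$ we have $(q+\ell_\beta)u=uq$, so
$q-a+\ell_\beta$ kills $V_\beta$ by \eqref{eq3}. Using \eqref{eq3} once more,
we obtain
\begin{displaymath}
0=\prod_{\beta\in S}(q-a+\ell_\beta)\,v=\prod_{\beta\in S}\ell_\beta\,v.
\end{displaymath}
Thus $\ell_\beta$ is not injective on $V$ for some $\beta\in S$. Then
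$h_\beta\in\mathfrak{t}$, and therefore $(\beta|\beta)=\beta(h_\beta)=0$. In
case (a) this is impossible. In case (b) it gives $\beta=n\delta$ with $n>0$,
and $\ell_\beta=2n(K+h^\vee)$ acts as a nonzero scalar since the central
character is not critical. This is again a contradiction.

\subsection{Case of the Virasoro and Heisenberg-Virasoro algebras}\label{s2.3}

Here we take $\h'=\C e_0$.

\begin{lemma}\label{lem3}
If $\chi$ is not critical, then all singular vectors of $M$ lie in
$\C[e_0]\one$.
\end{lemma}

\begin{proof}
Let $\mathfrak{p}$ be the subalgebra spanned by $\n_+$, $\z$ and, in case (d),
all the $z_j$. Put $N=U(\mathfrak{p})\one$. In case (c) we have $N=\C\one$. In
case (d) we have $N=\C[y_1,y_2,\dots]$, where $z_{-j}$ acts as multiplication
by $y_j$ and $z_j$ as $-j\chi(c_3)\partial/\partial y_j$, for $j>0$.

Let $F_n$ be the span of all $e_{-j_1}\cdots e_{-j_m}u$ with $m\leq n$,
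$j_i\geq0$ and $u\in N$; put $F_n=0$ for $n<0$. Since
$M=U(\g)\otimes_{U(\mathfrak{p})}N$, the PBW theorem shows that this is a
filtration by $\mathfrak{p}$-submodules, with associated graded
$\mathfrak{p}$-module
\begin{displaymath}
S(\g/\mathfrak{p})\otimes N=\C[x_0,x_1,\dots]\otimes N,\qquad
x_j=e_{-j}+\mathfrak{p}.
\end{displaymath}
The $z_j$ act trivially on the first factor. For $k>0$, the element $e_k$
acts on it by a derivation which kills $x_0,\dots,x_{k-1}$ and sends $x_k$ to
$-2kx_0$.

Let $w\in F_n\setminus F_{n-1}$ be singular and let $\sigma$ be its image in
$F_n/F_{n-1}$, so that $\n_+\sigma=0$. It suffices to show that
$\sigma\in\C x_0^n\otimes\one$, for then we can subtract a multiple of
$e_0^n\one$ from $w$ and use induction on $n$.

{\em Assume first that we are in case {\rm(c)} or that $\chi(c_3)\neq0$.}
Then $\sigma$ involves no $y_j$; in case (d) this follows from $z_j\sigma=0$.
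If $\sigma$ involved some $x_k$ with $k>0$, then for the largest such $k$ we
would have $e_k\sigma=-2kx_0\,\partial\sigma/\partial x_k\neq0$. So
$\sigma\in\C x_0^n\otimes\one$.

{\em Assume now that $\chi(c_3)=0$.} Then $\gamma_k\neq0$ for all $k\neq0$.
For $k>0$ we have $z_kN=0$ and hence, for $u\in N$ and modulo $F_{m-2}$,
\begin{displaymath}
z_k\,e_{-j_1}\cdots e_{-j_m}u\equiv\sum_{i=1}^m
e_{-j_1}\cdots\widehat{e_{-j_i}}\cdots e_{-j_m}[z_k,e_{-j_i}]u,
\end{displaymath}
where the hat marks an omitted factor. Thus $z_k$ induces a map
$F_n/F_{n-1}\to F_{n-1}/F_{n-2}$, and this map kills $\sigma$. The element
$[z_k,e_{-j}]$ acts on $N$ as $0$ for $j<k$ and as $-\gamma_{-k}$ for $j=k$.
If $\sigma$ involved some $x_k$ with $k>0$, then for the largest such $k$ the
image of $\sigma$ would be $-\gamma_{-k}\,\partial\sigma/\partial x_k\neq0$.
Hence $\sigma=x_0^n\otimes u$ with $u\in N$, and $e_ku=0$ for all $k>0$.
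Similarly, $[e_k,z_{-j}]$ acts on $N$ as $0$ for $j<k$ and as $\gamma_k$ for
$j=k$, so
\begin{equation}\label{eq4}
e_k\text{ acts on }\C[y_1,\dots,y_k]\text{ as }
\gamma_k\,\partial/\partial y_k.
\end{equation}
If $u$ were not constant, the largest $k$ for which $y_k$ occurs in $u$ would
give $e_ku\neq0$. So $u\in\C\one$.
\end{proof}

Now take a nonzero $v\in W$ and the corresponding surjection $M\to V$. By
\eqref{eq2} with $s=e_0$, the module $M$ is not simple, so the kernel is
nonzero. By Theorem~\ref{main}\eqref{main.1} the kernel contains a nonzero
singular vector, and by Lemma~\ref{lem3} this vector equals $f(e_0)\one$ for a
nonzero polynomial $f$. Thus $f(e_0)v=0$, so $\C[e_0]v\subset W$ contains an
eigenvector for $e_0$, and hence for $\h=\C e_0\oplus\z$. This completes the
proof of Theorem~\ref{main}\eqref{main.2}.

\section{Counterexamples: proof of Theorem~\ref{main}\eqref{main.3}}\label{s3}

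\subsection{The construction}\label{s3.1}

\begin{lemma}\label{lem4}
Assume that $M=M(\chi)$ has a nonzero singular vector in $M_\beta$ for some
$\beta\neq0$. Then there is a simple $V\in\mathcal{N}$ with central character
$\chi$ which is not a weight module.
\end{lemma}

\begin{proof}
Write this vector as $s\one$, where $s\in A$ has weight $-\beta$. The vector
$(s-1)\one$ is singular as well, so it generates a proper submodule by
\eqref{eq2}. As $M$ is cyclic, this submodule lies in a maximal one. Let
$V\in\mathcal{N}$ be the corresponding simple quotient. The image $v\neq0$ of
$\one$ satisfies $sv=v$. If $v$ were a finite sum of weight components
$v_\lambda$, we would have $v_\lambda=sv_{\lambda+\beta}$ for all $\lambda$.
Then $v_\lambda\neq0$ would imply $v_{\lambda+n\beta}\neq0$ for all $n>0$,
which is absurd.
\end{proof}

The smallest example is the Heisenberg-Virasoro algebra with $\chi=0$. Here
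$z_{-1}\one$ is singular, because $[\n_+,z_{-1}]\subset\n_+\oplus\z$. We get a
simple module in $\mathcal{N}$ with a nonzero vector $v$ such that
$z_{-1}v=v$. This already contradicts \cite[Theorem~1(ii)]{MZ1}.

To treat all critical $\chi$, take $\beta\in Q_+\setminus\{0\}$ and bases
$(a_i)$ of $U(\n_+)_\beta$ and $(b_j)$ of $U(\n_-)_{-\beta}$. Define a square
matrix $B_\beta=(B_{ij})$ over the domain $U(\h')$ by $a_ib_j\one=B_{ij}\one$.
This is the Shapovalov matrix with $\z$ specialized at $\chi$.

Suppose that $\det B_\beta=0$. Then there are $f_j\in U(\h')$, not all zero,
such that $\sum_jB_{ij}f_j=0$ for all $i$. The nonzero vector
$w=\sum_jb_jf_j\one\in M_\beta$ is killed by all $a_i$, so the graded space
$U(\n_+)w$ has no component in $M_0$. A nonzero homogeneous element of minimal
height in this space is singular, and Lemma~\ref{lem4} applies. It remains to
find $\beta\neq0$ with $\det B_\beta=0$.

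\subsection{Affine algebras at the critical level}\label{s3.2}

By \cite[Theorem~1]{KK}, the Shapovalov determinant in weight $\beta$ is a
nonzero constant times
\begin{displaymath}
\prod_{\alpha>0}\prod_{n>0}
\Big(h_\alpha+(\rho|\alpha)-\frac{n}{2}(\alpha|\alpha)\Big)
^{P(\beta-n\alpha)\dim\g_\alpha},
\end{displaymath}
where $P(\eta)=\dim U(\n_+)_\eta$. For $\beta=\delta$, the factor with
$\alpha=\delta$ and $n=1$ is a positive power of $K+h^\vee$. Hence
$\det B_\delta=0$ if $\chi$ is critical.

\subsection{Critical characters of the Heisenberg-Virasoro algebra}\label{s3.3}

Let $\chi(c_3)=0$, so that the $z_j$ commute on $M$, and let $k>0$ be such
that $\gamma_k\gamma_{-k}=0$. Let $\beta$ be the root of $e_k$ and $p$ the
number of partitions of $k$. As the $a_i$ take PBW monomials with the $z$'s on
the right, and as the $b_j$ take PBW monomials with the $z$'s on the left. In
each basis there are $p$ monomials in the $z$'s only, and $p$ monomials in the
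$e$'s only. We use the space $N$ from the proof of Lemma~\ref{lem3}. Both
\eqref{eq4} and the equalities $z_lN=0$, $l>0$, require only $\chi(c_3)=0$.

Suppose that $\gamma_k=0$ and that $b_j$ is a monomial in the $z$'s. Then
$b_j\one\in N$ is killed by each $a_i$ which contains a $z$, and also by
$e_k$, due to \eqref{eq4}. So $p$ columns of $B_\beta$ have all their nonzero
entries in the same $p-1$ rows.

Suppose that $\gamma_{-k}=0$ and that $a_i$ is a monomial in the $z$'s. If
$b_j=z_{-l}b'$, then $a_ib_j\one=z_{-l}a_ib'\one=0$ for reasons of degree.
Moreover, $a_ie_{-k}\one=0$. Indeed, $z_ke_{-k}\one=-\gamma_{-k}\one=0$, while
for $0<l<k$ the vector $z_le_{-k}\one\in N$ is killed by the next factor of
$a_i$. So $p$ rows of $B_\beta$ have all their nonzero entries in the same
$p-1$ columns.

In both cases $\det B_\beta=0$, in agreement with the determinant formula of
\cite{ADKP}, see \cite[(1.5)]{Bi}. This completes the proof of
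Theorem~\ref{main}.

\subsection{What remains true for critical characters}\label{s3.4}

The last step of the proof in \cite{MZ1} excludes certain singular vectors of
a Verma module by choosing a non-central coordinate of the highest weight to
be generic. For critical $\chi$ the Shapovalov determinant vanishes whatever
the non-central coordinates are, and this is where that proof breaks down.

One extra hypothesis restores the conclusion for all central characters:
{\em a simple $V\in\mathcal{N}$ is a highest weight module if and only if $d$,
in case {\rm(b)}, or $e_0$, in case {\rm(d)}, has an eigenvector in $V$.}
Necessity is clear. In case (b) the hypothesis says that $d\in\mathfrak{t}$.
Then no $n\delta$, $n>0$, vanishes on $\mathfrak{t}$, and the argument of
Subsection~\ref{s2.2} works at every level. In case (d) the sum of the
eigenspaces of $e_0$ is a nonzero submodule, so $\h=\C e_0\oplus\z$ is
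diagonalizable on $V$, and hence on $W$.

\end{document}
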